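\documentclass[11pt,a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}
\def\hd{\mathcal{D}}
\def\hf{\mathcal{F}}
\def\hg{\mathcal{G}}
\def\hh{\mathcal{H}}
\def\hm{\mathcal{M}}

\begin{document}
\title{\bf\Large The maximum size of resilient hypergraphs\\ with given matching number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $k$-graph is {\it $(k-1)$-resilient} if its matching number cannot be lowered by deleting $k-1$ vertices. Let $m(k,s)$ be the largest size of such a $k$-graph with matching number $s$. Lov\'asz proved in 1975 that $m(k,s)\leq (ks)^k$, while the standard examples only show that $m(k,s)^{1/k}$ has order at least $k+s$. We prove that the true order is $ks$: there is an absolute constant $c>0$ with $m(k,s)\geq (cks)^k$ for all $k$ and $s$. We also prove that $m(k,s)\leq (0.85ks)^k$ if $k$ is large and $s\geq 2^{k/4}$. Thus the exponential improvement conjectured by Frankl, Ota and Tokushige for $s=1$, and recently disproved in that case, does hold for large matching number. For the wider class of $\nu$-critical families Lov\'asz's bound is shown to be sharp up to a factor polynomial in $k$.
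\end{abstract}

\section{Introduction}

Write $[n]=\{1,\ldots,n\}$. A {\it $k$-graph} is a finite family of $k$-element sets, called {\it edges}. For a family $\hf$ let $V(\hf)$ be the union of its edges. A {\it matching} is a family of pairwise disjoint edges, and the {\it matching number} $\nu(\hf)$ is the size of a largest matching in $\hf$. A matching $\hm$ {\it avoids} a set $S$ if $V(\hm)\cap S=\emptyset$. We use the customary notation
\[
\hf(S)=\{F\setminus S\colon S\subset F\in\hf\},\qquad \hf(\overline{S})=\{F\in\hf\colon F\cap S=\emptyset\}.
\]

Deleting the vertices of an edge always lowers the matching number. Our subject is the class of $k$-graphs in which no smaller set has this effect.

\begin{defn}[\cite{FW25}]
A $k$-graph $\hf$ is {\it $(k-1)$-resilient} if $\nu(\hf(\overline{S}))=\nu(\hf)$ whenever $|S|\leq k-1$. For positive integers $k,s$ put
\[
m(k,s)=\max\{|\hf|\colon \hf \text{ is a $(k-1)$-resilient $k$-graph},\ \nu(\hf)=s\}.
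\]
\end{defn}

Resilience arises in the study of the Erd\H{o}s Matching Conjecture, see \cite{F18}, \cite{FNW}. The basic estimate is the following.

\vspace{6pt}
{\noindent\bf Lov\'asz Theorem (\cite{L}).}
\begin{align}\label{ineq-lovasz}
m(k,s)\leq (ks)^k.
\end{align}

For $s=1$ we are counting the edges of an intersecting $k$-graph with covering number $k$, and the quality of \eqref{ineq-lovasz} is well understood. Erd\H{o}s and Lov\'asz \cite{EL} proved
\begin{align}\label{ineq-el}
\lfloor (e-1)k!\rfloor\leq m(k,1)\leq k^k.
\end{align}
Frankl, Ota and Tokushige \cite{FOT} raised the lower bound to $(k/2)^{k-1}$ and conjectured that $m(k,1)<(ck)^k$ for some $c<1$ and all large $k$. This was recently disproved by Frankl, Wang, Yang and Zhang \cite{FWYZ}. Their construction and the upper bound of Zakharov \cite{Z} give
\begin{align}\label{eq-s1}
m(k,1)=k^k\exp\left(-k^{1/2+o(1)}\right).
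\end{align}

Much less is known for $s\geq 2$. For graphs, $m(2,s)=\binom{2s+1}{2}$ (cf. \cite{LP}). Frankl and Wang \cite{FW25} conjectured that $m(3,s)=\binom{3s+2}{3}$, proved this for $s=2$ and obtained $m(3,s)\leq \frac{73}{6}s^3+50$. They record \eqref{ineq-lovasz} as the best general upper bound. Lower bounds come from two examples.

\begin{example}\label{ex-1}
The complete $k$-graph on $ks+k-1$ vertices has matching number $s$ and $\binom{ks+k-1}{k}\geq s^k$ edges.
\end{example}

\begin{example}\label{ex-2}
Take $s$ vertex-disjoint copies of a $k$-graph attaining $m(k,1)$. Their union has matching number $s$, and by \eqref{ineq-el} it has at least $(k/e)^k$ edges.
\end{example}

In both examples at least $dk$ vertices must be deleted to lower the matching number by $d$. However, both have at most $(C(k+s))^k$ edges for an absolute constant $C$. This leaves the order of magnitude of $m(k,s)^{1/k}$ anywhere between $k+s$ and $ks$. Our first result settles this question.

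\begin{thm}\label{thm-lower}
There is an absolute constant $c>0$ such that for all positive integers $k$ and $s$,
\begin{align}\label{ineq-lower}
m(k,s)\geq (cks)^k.
\end{align}
Moreover, one can take $c=1/80$ if $\min\{k,s\}$ is sufficiently large.
\end{thm}

In view of \eqref{eq-s1} one might expect that $c$ can be taken close to $1$ for large $k$. This is not the case.

\begin{thm}\label{thm-upper}
For $k\geq 3$ and $s\geq 1$,
\begin{align}\label{ineq-upper}
m(k,s)\leq \left(2^{-k/4}+\frac{k+28}{8s}\right)(ks)^k.
\end{align}
\end{thm}

As $2^{-1/4}<0.85$, the two theorems combine as follows.

\begin{cor}\label{cor-main}
If $k$ is sufficiently large and $s\geq 2^{k/4}$, then
\[
(ks/80)^k\leq m(k,s)\leq (0.85ks)^k.
\]
\end{cor}

The cases $k=2,3$ suggest that the complete $k$-graph could be optimal for every fixed $k$ once $s$ is large. Theorem \ref{thm-lower} rules this out for large $k$, and the simplest case of our construction gives an explicit range.

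\begin{thm}\label{thm-20}
If $k\geq 20$ and $s>s_0(k)$, then $m(k,s)>\binom{ks+k-1}{k}$.
\end{thm}

A family of non-empty sets is {\it $\nu$-critical} if every proper subset of an edge is avoided by a maximum matching. Equivalently, replacing any edge by a non-empty proper subset increases the matching number. Its {\it rank} is the largest size of an edge. Every $(k-1)$-resilient $k$-graph is $\nu$-critical, and the bound $(ks)^k$ holds for all $\nu$-critical families of rank $k$ (cf. \cite{Fu} and Fact \ref{fact-degree} below). In this wider class no exponential improvement is possible.

\begin{thm}\label{thm-critical}
For all sufficiently large $k$ and all $s\geq 1$ there is a $\nu$-critical family of rank $k$ and matching number $s$ with at least $(ks)^k/k^4$ edges.
\end{thm}

The proof of Theorem \ref{thm-upper} adapts the method used by Frankl and Wang \cite{FW22} to bound the higher diversities of intersecting families, which builds on \cite{F17}, \cite{FKK}. They fix a small set $U$ and estimate $|\hf(\overline{U})|$ by a weighted branching process whose early steps are cheap because of the choice of $U$. We branch over maximum matchings instead of edges, and we find a set $U$ that gives a saving on each of the first $k/2$ vertices. The construction for Theorem \ref{thm-lower} goes the other way: it keeps the number of branches of order $ks$ at a typical step.

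\section{The proof of Theorem \ref{thm-upper}}

Throughout this section $N=ks$. We start with the degree version of \eqref{ineq-lovasz} and include its short proof.

\begin{fact}\label{fact-degree}
Let $\hf$ be a $\nu$-critical family of rank $k$ with $\nu(\hf)=s$. Then $|\hf(S)|\leq N^{k-|S|}$ whenever $|S|\leq k$.
\end{fact}

\begin{proof}
Use downward induction on $|S|$. If $S$ is not a proper subset of an edge then $|\hf(S)|\leq 1$. Otherwise some maximum matching $\hm$ avoids $S$. Every edge meets $V(\hm)$, so $|\hf(S)|\leq \sum_{v\in V(\hm)}|\hf(S\cup\{v\})|\leq N\cdot N^{k-|S|-1}$.
\end{proof}

For the rest of the section let $k\geq 3$, $h=\lceil k/2\rceil$ and let $\hf$ be a $(k-1)$-resilient $k$-graph with $\nu(\hf)=s$. Note that $i<h$ implies both $2i\leq k-1$ and $i+2\leq k$.

Suppose that $|S|=i<h$ and that $\hm$ is a maximum matching avoiding $S$. Call $v\in V(\hm)$ {\it rich} for $(S,\hm)$ if more than $kN^{k-i-2}$ edges $F\in\hf$ satisfy
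\begin{align}\label{eq-rich}
S\subset F \quad\text{and}\quad F\cap V(\hm)=\{v\}.
\end{align}
By Fact \ref{fact-degree}, a vertex outside $S\cup\{v\}$ lies in at most $N^{k-i-2}$ of these edges. Hence, if $v$ is rich and $Q$ is a set of at most $k$ vertices outside $S\cup\{v\}$, then some edge satisfying \eqref{eq-rich} is disjoint from $Q$.

Call $S$ {\it good} if there is a maximum matching $\hm$ avoiding $S$ such that at most $N/2$ vertices are rich for $(S,\hm)$. The next lemma rests on an exchange argument which, for $k=3$ and $S=\emptyset$, appears in \cite{FW25}. The new point is to apply resilience to two sets at once.

\begin{lem}\label{lem-U}
There is a set $U$ with $|U|\leq k^2/8$ such that every set $S$ with $|S|<h$ and $S\cap U=\emptyset$ is good.
\end{lem}

\begin{proof}
Let $S_1,S_2$ be disjoint $i$-sets, $0\leq i<h$. We show that one of them is good. Since $2i\leq k-1$, some maximum matching $\hm$ avoids $S_1\cup S_2$.

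Suppose that an edge $E\in\hm$ contains distinct vertices $v_1,v_2$ with $v_j$ rich for $(S_j,\hm)$. Choose an edge $F_1\supset S_1$ with $F_1\cap V(\hm)=\{v_1\}$ and $F_1\cap S_2=\emptyset$. As $F_1$ is disjoint from $S_2\cup\{v_2\}$, there is an edge $F_2\supset S_2$ with $F_2\cap V(\hm)=\{v_2\}$ and $F_2\cap F_1=\emptyset$. Replacing $E$ by $F_1,F_2$ gives $s+1$ pairwise disjoint edges, a contradiction.

Thus in each $E\in\hm$ either one of $S_1,S_2$ has no rich vertex, or each of them has exactly one. In both cases the two numbers of rich vertices in $E$ add up to at most $k$. Summing over $E$, we see that $S_1$ or $S_2$ is good.

In particular $\emptyset$ is good, and for $1\leq i<h$ any two $i$-sets that are not good intersect. For each such $i$ pick one $i$-set that is not good, if there is any, and let $U$ be the union of the sets picked. Then $U$ has the required property and $|U|\leq h(h-1)/2\leq k^2/8$.
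\end{proof}

\begin{lem}\label{lem-branch}
The set $U$ of Lemma \ref{lem-U} satisfies
\begin{align}\label{ineq-branch}
|\hf(\overline{U})|\leq \left(2^{-k/4}+\frac{7}{2s}\right)N^k.
\end{align}
\end{lem}

\begin{proof}
We run a branching process whose nodes are sets disjoint from $U$. A set that arises several times is counted with multiplicity. The node $S$ has weight
\[
w(S)=\left(\sqrt{2}/N\right)^{|S|}.
\]
The process starts from the node $\emptyset$, of weight $1$. A node $S$ with $|S|\geq h$ is {\it final} and has no children.

A node $S$ with $|S|<h$ is good. Fix a maximum matching $\hm_S$ avoiding $S$ whose set $X$ of rich vertices has size $\rho N$ with $\rho\leq 1/2$. The children of $S$ are
\begin{itemize}
\item[(i)] the sets $S\cup\{v\}$ with $v\in X\setminus U$,
\item[(ii)] the sets $S\cup P$, where $P$ is a 2-element subset of $V(\hm_S)\setminus(X\cup U)$.
\end{itemize}
Since $0\leq\rho\leq 1/2<2-\sqrt2$, their total weight is at most
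\[
\left(\sqrt2\rho+(1-\rho)^2\right)w(S)\leq w(S).
\]
Consequently any collection of nodes, none of which descends from another, has total weight at most $1$. This applies to the final nodes, and to the nodes of any given size. All nodes have size at most $h+1\leq k$.

Say that an edge $F$ is {\it lost} at a non-final node $S$ if $S\subset F$ and $F\cap V(\hm_S)$ is a single vertex which is not rich.

\begin{claim}\label{claim-1}
Every $F\in\hf(\overline{U})$ contains a final node or is lost at some node.
\end{claim}

\begin{proof}
Let $S$ be a largest node contained in $F$ and suppose that it is not final. The set $F\cap V(\hm_S)$ is non-empty because $\hm_S$ is a maximum matching. No child of $S$ is contained in $F$, so this set contains no rich vertex and at most one other vertex. Hence $F$ is lost at $S$.
\end{proof}

By Fact \ref{fact-degree}, a final node $S$ is contained in at most
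\[
N^{k-|S|}=2^{-|S|/2}w(S)N^k\leq 2^{-k/4}w(S)N^k
\]
edges. The number of edges lost at a node $S$ of size $i$ is at most
\[
N\cdot kN^{k-i-2}=2^{-i/2}w(S)\frac{N^k}{s}.
\]
Now Claim \ref{claim-1} and $\sum_{i\geq 0}2^{-i/2}=2+\sqrt2<7/2$ yield \eqref{ineq-branch}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-upper}]
By Fact \ref{fact-degree} at most $|U|N^{k-1}\leq \frac{k}{8s}N^k$ edges meet $U$. Adding this to \eqref{ineq-branch} gives \eqref{ineq-upper}.
\end{proof}

\section{A cyclic construction}

The recursion behind the lower bound in \eqref{ineq-el} extends to every matching number. We need it only to pass from even to odd $k$.

\begin{fact}\label{fact-step}
$m(k+1,s)\geq (s+k)\,m(k,s)$.
\end{fact}

\begin{proof}
Let $\hg$ attain $m(k,s)$. Take disjoint sets $K,Z$ of new vertices with $|K|=k+1$ and $|Z|=s-1$, and put
\[
\hh=\{K\}\cup\{G\cup\{v\}\colon G\in\hg,\ v\in K\cup Z\}.
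\]
A matching containing $K$ has at most $|Z|$ further edges, so $\nu(\hh)\leq s$. Let $|A|\leq k$. If $A$ meets $K\cup Z$, then $\hg(\overline{A})$ has $s$ pairwise disjoint edges, and we extend them by distinct vertices of $(K\cup Z)\setminus A$. Otherwise $\hg(\overline{A})$ has at least $s-1$ pairwise disjoint edges. We extend $s-1$ of them by the vertices of $Z$ and add $K$. In both cases $\nu(\hh(\overline{A}))=s$.
\end{proof}

Here the new vertex has only $s+k$ possible values. To get about $ks$ values we add many vertices at once. They come from large classes $V_1,\ldots,V_r$, and auxiliary edges keep the matching number under control. The cyclic pattern of these edges is modelled on the intersecting family of Frankl, Ota and Tokushige \cite{FOT}.

\begin{example}\label{ex-main}
Let $\hg$ be a $t$-graph with $\nu(\hg)=g\geq 1$. Let $r,R,L$ be integers with
\[
1\leq r\leq t,\qquad t+r=2R,\qquad L\geq 2.
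\]
Write $R=p_1+\cdots+p_r$ with positive integers $p_j$, any two of which differ by at most one. Assume that
\begin{align}\label{cond-room}
(p_j-1)L\leq g-1\quad\text{for all } j\in[r].
\end{align}
The {\it class} of $a\in\mathbb{Z}_{rL}$ is the $j\in[r]$ with $a\equiv j \pmod r$, and we write $p_a=p_j$.

Take pairwise disjoint sets $V_1,\ldots,V_r$ of new vertices with
\[
|V_j|=(R+p_j)L+g-1.
\]
By \eqref{cond-room} we can choose pairwise disjoint {\it blocks} $K_a$, $a\in\mathbb{Z}_{rL}$, such that $|K_a|=R+2p_a-1$ and $K_a\subset V_j$ if $a$ has class $j$. The family $\hh=\hh(\hg,r,L)$ has two kinds of edges.
\begin{itemize}
\item[(i)] A {\it product edge} consists of an edge of $\hg$ and one vertex from each of $V_1,\ldots,V_r$.
\item[(ii)] A {\it cyclic edge of type $a$} consists of $R+p_a$ vertices of $K_a$ and of $p_b$ vertices of $K_b$ for each $b=a+1,\ldots,a+r-1$.
\end{itemize}
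All such sets are included. Thus $\hh$ is a $2R$-graph and
\begin{align}\label{ineq-size}
|\hh|\geq |\hg|\prod_{j=1}^r|V_j|\geq |\hg|(RL)^r.
\end{align}
\end{example}

For a family $\hf$ and a set $A$ define the {\it loss} $\delta(\hf,A)=\nu(\hf)-\nu(\hf(\overline{A}))$.

\begin{lem}\label{lem-loss}
In Example \ref{ex-main} one has $\nu(\hh)=g+L-1$. Moreover, let $A$ be a set of vertices, $x=\delta(\hg,A)$ and $y=|A\cap(V_1\cup\cdots\cup V_r)|$. Then (i) and (ii) hold.
\begin{itemize}
\item[(i)] If $y<R$, then $\delta(\hh,A)\leq x$ and $\delta(\hh,A)\leq\max\{x-1,\lfloor y/r\rfloor\}$.
\item[(ii)] If $R\leq y<RL$, then $\delta(\hh,A)\leq x+\lfloor y/R\rfloor-1$.
\end{itemize}
\end{lem}

\begin{proof}
If $b\in\{a,a+1,\ldots,a+r-1\}$, then cyclic edges of types $a$ and $b$ intersect in $K_b$, because $p_b+(R+p_b)>|K_b|$. Hence a matching has at most $L$ cyclic edges, and if it has $L$ then their types form one class $j$. In that case only $g-1$ vertices of $V_j$ remain, so there are at most $g-1$ product edges. No matching has more than $g$ product edges. Therefore $\nu(\hh)\leq g+L-1$. Equality follows from the matching constructed in Case 1 below with $A=\emptyset$.

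Put $y_j=|A\cap V_j|$. Call a block $K_b$ {\it full} if $|A\cap K_b|\geq R+p_b$, that is, if $|K_b\setminus A|<p_b$. Call a type $a$ {\it blocked} if every cyclic edge of type $a$ meets $A$. This happens exactly when $|A\cap K_a|\geq p_a$ or one of $K_{a+1},\ldots,K_{a+r-1}$ is full.

For a fixed class $j$, each block is used by exactly one type of class $j$. So cyclic edges of distinct types of class $j$ form a matching. For $i\neq j$ such a matching covers at most $p_iL$ vertices of $V_i$. As $y<RL$, it leaves at least
\begin{align}\label{ineq-other}
RL+g-1-y\geq g
\end{align}
vertices of $V_i\setminus A$ uncovered. Recall that $\hg(\overline{A})$ has $g-x$ pairwise disjoint edges. Thus, if $u$ vertices of $V_j\setminus A$ are uncovered, we can add $\min\{g-x,u\}$ product edges avoiding $A$.

\vspace{5pt}
{\bf Case 1.} $y<R$.

No block is full, and $y_j<p_j$ for some $j$. Among these $j$ choose one with $y_j$ minimal. If $y_i\geq p_i$ then $y_i\geq p_j-1\geq y_j$. Hence $y_j$ is the smallest of $y_1,\ldots,y_r$, and $y_j\leq\lfloor y/r\rfloor$. No type of class $j$ is blocked.

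Take cyclic edges of $L-1$ types of class $j$, all avoiding $A$. They leave $R+p_j+g-1-y_j\geq g$ vertices of $V_j\setminus A$ uncovered, whence
\[
\nu(\hh(\overline{A}))\geq L-1+g-x.
\]
Using all $L$ types instead, we get
\[
\nu(\hh(\overline{A}))\geq L+\min\{g-x,\ g-1-\lfloor y/r\rfloor\}.
\]
These two inequalities prove (i).

\vspace{5pt}
{\bf Case 2.} $R\leq y<RL$.

Let $z=\lfloor y/R\rfloor$, so that $1\leq z<L$. Let $f_j$ be the number of full blocks in $V_j$ and $f=f_1+\cdots+f_r$. Clearly $f\leq z$. Define
\[
c_j=y_j-Rf_j+p_jf.
\]
At most $f$ types of class $j$ use a full block. Every other blocked type $a$ of class $j$ accounts for at least $p_j$ vertices of $A$ in the block $K_a\subset V_j$, which is not full. So the number of blocked types of class $j$ is at most
\[
f+\frac{y_j-Rf_j}{p_j}=\frac{c_j}{p_j}.
\]
Since $\sum_j c_j=y<(z+1)\sum_j p_j$, we can fix $j$ with $c_j<(z+1)p_j$. Then at most $z$ types of class $j$ are blocked. Moreover,
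\[
y_j\leq c_j+(R-p_j)f<(z+1)p_j+(R-p_j)z=Rz+p_j\leq (R+p_j)z.
\]
Take cyclic edges of $L-z$ types of class $j$, all avoiding $A$. They leave $(R+p_j)z+g-1-y_j\geq g$ vertices of $V_j\setminus A$ uncovered. Together with \eqref{ineq-other} this gives $\nu(\hh(\overline{A}))\geq L-z+g-x$, proving (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-20}]
Fix $t\geq 10$, let $s$ be large and set
\[
g=\left\lfloor \frac{(t+1)s}{2t}\right\rfloor,\qquad L=s+1-g.
\]
Let $\hg$ be the complete $t$-graph on $tg+t-1$ vertices and $\hh=\hh(\hg,t,L)$. Here $R=r=t$ and all $p_j=1$, so \eqref{cond-room} holds. By Lemma \ref{lem-loss}, $\nu(\hh)=s$.

Let $|A|\leq 2t-1$. If $y<t$ then $x\leq 1$ and $\lfloor y/r\rfloor=0$. If $y\geq t$ then $x=0$ and $\lfloor y/R\rfloor=1$. In both cases Lemma \ref{lem-loss} gives $\delta(\hh,A)=0$. Thus $\hh$ is $(2t-1)$-resilient.

Since $|V_j|=(t+1)s-t(g-1)$, for $s\to\infty$ we obtain from \eqref{ineq-size} that
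\[
m(2t,s)\geq \frac{1+o(1)}{t!}\left(\frac{(t+1)s}{2}\right)^{2t}=(\beta_t+o(1))\binom{2ts+2t-1}{2t},
\]
where
\[
\beta_t=\left(1+\frac1t\right)^{2t}\frac{(2t)!}{16^t\,t!}.
\]
Now $\beta_{10}>4$ and $\beta_{t+1}/\beta_t\geq (2t+1)/8>1$. This proves the theorem for even $k$. On passing from $k=2t$ to $k=2t+1$, the size of the complete $k$-graph is multiplied by $\left((1+\frac{1}{2t})^{2t}+o(1)\right)s<3s$. By Fact \ref{fact-step}, $m(k,s)$ is multiplied by at least $s$. As $\beta_t>4$, the odd case follows.
\end{proof}

\section{The proof of Theorem \ref{thm-lower}}

In the last proof only half of the vertices of a product edge came from large classes. To improve on this we iterate Example \ref{ex-main}, and for that we have to control losses larger than one.

\begin{defn}
A $t$-graph $\hg$ is {\it $D$-robust} if for every $d\in[D]$ and every set $A$,
\[
\delta(\hg,A)\geq d\quad\text{implies}\quad |A|\geq \frac{(d+1)t}{2}.
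\]
\end{defn}

Thus $1$-robust means $(t-1)$-resilient. Examples \ref{ex-1} and \ref{ex-2} are $D$-robust for every $D$.

\begin{lem}\label{lem-robust}
Let $D\geq 1$. Suppose that in Example \ref{ex-main} the $t$-graph $\hg$ is $(D+1)$-robust, $t\geq (D+1)r$ and $L\geq D+1$. Then $\hh$ is $D$-robust.
\end{lem}

\begin{proof}
Assume that $\delta(\hh,A)\geq d$ and $|A|<(d+1)R$ for some $d\in[D]$. Define $x,y$ as in Lemma \ref{lem-loss} and note that $y<(d+1)R\leq RL$. We have $|A|\geq |A\cap V(\hg)|+y$, and we bound the first term by the robustness of $\hg$. In each of the cases below we show
\begin{align}\label{ineq-goal}
|A|\geq \frac{(d+1)t}{2}+\frac{(d+1)r}{2}.
\end{align}
The right hand side equals $(d+1)R$, so this is a contradiction.

\vspace{5pt}
{\bf Case 1.} $y<R$.

By Lemma \ref{lem-loss} (i), either $x\geq d+1$, or $x=d$ and $y\geq dr$. In the first case $|A|\geq (d+2)t/2$, and \eqref{ineq-goal} follows from $t\geq (d+1)r$. In the second case $|A|\geq (d+1)t/2+dr$, and \eqref{ineq-goal} follows from $d\geq (d+1)/2$.

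\vspace{5pt}
{\bf Case 2.} $y\geq R$.

Let $z=\lfloor y/R\rfloor$, so that $1\leq z\leq d$. By Lemma \ref{lem-loss} (ii), $x\geq d+1-z\geq 1$. Since $R\geq t/2$,
\[
|A|\geq \frac{(d+2-z)t}{2}+zR\geq \frac{(d+2)t}{2},
\]
and \eqref{ineq-goal} follows as before.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-lower}]
Let $q=\min\{k,s\}$. Examples \ref{ex-1} and \ref{ex-2} give $m(k,s)\geq (ks/(eq))^k$, which proves \eqref{ineq-lower} for bounded $q$. It remains to prove the second assertion. Below, $o(1)$ refers to $q\to\infty$ and is uniform in all other parameters.

Suppose first that $k$ is even. Put $\ell=\lfloor q^{1/5}\rfloor$ and $k_2=k$. For $2\leq n<\ell$ let $k_{n+1}$ be the smallest even integer that is at least $nk_n/(n+1)$. Define
\[
s_n=\lceil 2s/n\rceil,\qquad r_n=k_n-k_{n+1},\qquad L_n=s_n-s_{n+1}+1.
\]
From $nk_n\leq (n+1)k_{n+1}<nk_n+2(n+1)$ we get $2k\leq nk_n\leq 2k+n(n+1)$. Also $r_n$ differs from $k_n/(n+1)$ by at most $2$. Hence
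\begin{align}\label{eq-par}
k_n=(1+o(1))\frac{2k}{n},\quad r_n=(1+o(1))\frac{2k}{n(n+1)},\quad L_n=(1+o(1))\frac{2s}{n(n+1)}.
\end{align}

For $n=\ell,\ell-1,\ldots,2$ we construct an $(n-1)$-robust $k_n$-graph $\hg_n$ with $\nu(\hg_n)=s_n$. Let $\hg_\ell$ be the larger of Examples \ref{ex-1} and \ref{ex-2} with parameters $k_\ell,s_\ell$. Then
\begin{align}\label{ineq-base}
|\hg_\ell|\geq \left(\frac{\max\{k_\ell,s_\ell\}}{e}\right)^{k_\ell}\geq\left(\frac{ks}{e\ell q}\right)^{k_\ell}.
\end{align}

Given $\hg_{n+1}$, set $\hg_n=\hh(\hg_{n+1},r_n,L_n)$. Thus $t=k_{n+1}$, $g=s_{n+1}$ and $R=k_n/2$. Let us check the hypotheses of Example \ref{ex-main} and of Lemma \ref{lem-robust} with $D=n-1$. The inequality $t\geq nr_n$ is equivalent to $(n+1)k_{n+1}\geq nk_n$. For large $q$, \eqref{eq-par} gives $r_n\geq 1$ and $L_n\geq n$. Finally, \eqref{cond-room} holds because
\[
\frac{(p_j-1)L_n}{g-1}\leq\frac{RL_n}{r_n(g-1)}=(1+o(1))\frac{n+1}{2n}<1.
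\]
By Lemmas \ref{lem-loss} and \ref{lem-robust}, $\hg_n$ has the required properties. In particular, $\hg_2$ is a $(k-1)$-resilient $k$-graph with matching number $s$.

Put $a_n=n^2(n+1)/2$. By \eqref{ineq-size} and \eqref{eq-par},
\[
|\hg_n|\geq |\hg_{n+1}|\left((1+o(1))\frac{ks}{a_n}\right)^{r_n}.
\]
Multiply these inequalities and use \eqref{ineq-base}. Since $k=k_\ell+r_2+\cdots+r_{\ell-1}$ and $k_\ell\ln(e\ell q)=o(k)$, we arrive at
\begin{align}\label{ineq-sigma}
m(k,s)\geq (ks)^ke^{-(\sigma+o(1))k},\qquad\text{where }\ \sigma=\sum_{n\geq 2}\frac{2\ln a_n}{n(n+1)}.
\end{align}
By Fact \ref{fact-step}, \eqref{ineq-sigma} holds for odd $k$ as well.

To estimate $\sigma$, note that
\[
\ln\frac{a_n}{a_{n-1}}=\ln\frac{n(n+1)}{(n-1)^2}\leq\frac{3}{n-1}.
\]
Summing by parts and using this bound for $n\geq 6$, we get
\begin{align*}
\sigma&=\ln 6+\sum_{n\geq 3}\frac2n\ln\frac{a_n}{a_{n-1}}\\
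&\leq \ln 6+\frac23\ln 3+\frac12\ln\frac{20}{9}+\frac25\ln\frac{15}{8}+\frac65<4.38<\ln 80.
\end{align*}
Thus $m(k,s)\geq (ks/80)^k$ for all sufficiently large $q$.
\end{proof}

\section{Results for $\nu$-critical families}

In a $\nu$-critical family only proper subsets of edges have to be avoided by maximum matchings. This allows us to link the auxiliary edges by very few vertices. We use the complementary pairs that are extremal in Bollob\'as's set-pair inequality \cite{B}.

\begin{proof}[Proof of Theorem \ref{thm-critical}]
Let $b$ be the smallest integer with $\binom{2b}{b}\geq k-1$ and put $w=k-1-2b$. Then $2b=(1+o(1))\log_2k$ as $k\to\infty$, and we may assume $w\geq 2$. Fix distinct $b$-subsets $C_1,\ldots,C_{k-1}$ of $[2b]$. Take vertices $x_1,\ldots,x_{s+1}$, copies $W_0,\ldots,W_s$ of $[2b]$, and $w$-sets $K_{i,j}$ for $i\in[s]$, $j\in[k-1]$, all pairwise disjoint. Let $C_{i,j}$ be the copy of $C_j$ in $W_i$. Define
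\begin{align*}
E_{i,j}&=\{x_i\}\cup K_{i,j}\cup C_{i,j}\cup(W_{i-1}\setminus C_{i-1,j}), && 1\leq i\leq s,\\[3pt]
\hd_i&=\left\{\{x_i,v_1,\ldots,v_{k-1}\}\colon v_j\in K_{1,j}\cup\cdots\cup K_{i-1,j}\right\}, && 2\leq i\leq s+1.
\end{align*}
Let $\hd=\hd_2\cup\cdots\cup\hd_{s+1}$, and let $\hf$ be the $k$-graph consisting of $\hd$ and all the $E_{i,j}$. Note that $E_{i,j}\cap E_{i+1,j'}=\emptyset$ if and only if $j=j'$.

Every edge contains exactly one $x_i$, so a matching of size $s+1$ would cover all of them. Its edge through $x_1$ is some $E_{1,j}$. If it contains $E_{1,j},\ldots,E_{i-1,j}$, then it has no member of $\hd_i$, and its edge through $x_i$ can only be $E_{i,j}$. By induction no edge is available for $x_{s+1}$. As $E_{1,1},\ldots,E_{s,1}$ is a matching, $\nu(\hf)=s$.

\begin{claim}\label{claim-2}
If $v\in F\in\hd$, then some matching of size $s$ in $\hf$ avoids $F\setminus\{v\}$.
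\end{claim}

\begin{proof}
Let $F=\{x_i,v_1,\ldots,v_{k-1}\}\in\hd_i$. If $v=x_i$, then for each $a\in[s]$ take $x_{a+1}$ together with one vertex from each of the sets $K_{a,j}\setminus F$, $j\in[k-1]$. If $v=v_j$, take $E_{1,j},\ldots,E_{s,j}$. In the case $i\leq s$ replace $E_{i,j}$ by an edge consisting of $x_{s+1}$ and one vertex from each of $K_{i,1},\ldots,K_{i,k-1}$.
\end{proof}

As long as some edge can be replaced by a non-empty proper subset without increasing the matching number, make such a replacement. We end with a $\nu$-critical family of matching number $s$. A matching stays a matching when its edges shrink, so Claim \ref{claim-2} remains valid throughout. Hence no member of $\hd$ is ever replaced. Finally,
\[
|\hd|=\sum_{i=1}^{s}(wi)^{k-1}\geq \frac{w^{k-1}s^k}{k}=\frac{(ks)^k}{k^2}\left(1-\frac{2b+1}{k}\right)^{k-1}=\frac{(ks)^k}{k^{2+\log_2e+o(1)}},
\]
which exceeds $(ks)^k/k^4$ for large $k$.
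\end{proof}

\section{Concluding remarks}

Theorem \ref{thm-lower} and \eqref{ineq-lovasz} determine $m(k,s)^{1/k}$ up to an absolute constant factor, but we have not found the constant. By \eqref{eq-s1} and Corollary \ref{cor-main} it depends on the relation between $k$ and $s$. We do not expect either of the values $1/80$ and $2^{-1/4}$ to be sharp.

\begin{prob}
Let $\mu(k)=\limsup_{s\to\infty}m(k,s)^{1/k}/(ks)$. Does $\mu(k)$ converge as $k\to\infty$? If so, find the limit.
\end{prob}

Theorem \ref{thm-upper} gives an exponential improvement of \eqref{ineq-lovasz} as soon as $s\geq e^{\varepsilon k}$ for a fixed $\varepsilon>0$. For smaller $s$ the edges meeting the set $U$ dominate our estimate, and \eqref{eq-s1} shows that some condition on $s$ is necessary.

\begin{prob}
For which functions $s=s(k)$ is $m(k,s)=\left((1-o(1))ks\right)^k$?
\end{prob}

Finally, the value $20$ in Theorem \ref{thm-20} is unlikely to be best possible.

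\begin{prob}
Find the smallest $k$ such that $m(k,s)>\binom{ks+k-1}{k}$ for infinitely many $s$.
\end{prob}

\end{document}
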